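\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbbr}{\mathbb R}
\newcommand{\bbbs}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\spn}{span}

\title[Factorization through trees]{Lipschitz mappings, the Poincar\'e lemma, and factorization through metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Esmayli and Haj{\l}asz proved that a Lipschitz map from a cube into a metric space factors through a metric tree exactly when its metric derivative has rank at most one almost everywhere, and that this is equivalent to the vanishing of certain densities and mapping contents. We give a short proof of the whole theorem, with the same Lipschitz constants. The tree is detected by the potential of one closed $1$-form on the cube. The proof needs no fillings of loops, no lifting of curves, no degree or dimension theory, and no coarea formula.
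\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of a theorem of Esmayli and Haj{\l}asz \cite[Theorem~1.1]{EH} on factorization of Lipschitz maps. A \emph{metric tree} is a geodesic space in which no subset is homeomorphic to $\bbbs^1$. A Lipschitz map $f:Q_o\to X$ \emph{factors through} a metric space $Z$ if $f=\phi\circ\psi$ for some Lipschitz maps $\psi:Q_o\to Z$ and $\phi:Z\to X$. Here and below $Q_o=[0,1]^n$, and $X$ is an arbitrary metric space.

\begin{theorem}[Esmayli--Haj{\l}asz]
\label{main}
Let $n\geq 2$. For a Lipschitz map $f:Q_o\to X$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ factors through a metric tree.
\item[(b)] $\rank\md(f,x)\leq 1$ for almost every $x$.
\item[(c)] $\Theta^{*2}(f,x)=0$ for almost every $x$.
\item[(d)] $\Theta^{2}_*(f,x)=0$ for almost every $x$.
\item[(e)] $\HH^{2,n-2}_\infty(f,Q_o)=0$.
\item[(f)] $\hat\HH^{2,n-2}_\infty(f,Q_o)=0$.
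\end{itemize}
\end{theorem}

The implication (e)$\Rightarrow$(a) is the qualitative part of a conjecture of David and Schul \cite[Conjecture~1.13]{DS}, who then used it to prove the quantitative part \cite{DS2}.

We explain the notation. The metric derivative $\md(f,x)$ is a seminorm on $\bbbr^n$ (see Section~\ref{KR}), and its rank is the codimension of its kernel. For an integer $k\geq 1$, the Hausdorff content $\HH^k_\infty(A)$ is the infimum of $\sum_i\omega_k2^{-k}(\diam A_i)^k$ over countable coverings of $A$, where $\omega_k$ is the volume of the unit ball of $\bbbr^k$. The densities of \cite{HZ} are defined at interior points of $Q_o$ by
$$
\Theta^{*k}(f,x)=\limsup_{r\to0}\frac{\HH^k_\infty(f(B(x,r)))}{\omega_kr^k},
\qquad
\Theta^{k}_*(f,x)=\liminf_{r\to0}\frac{\HH^k_\infty(f(B(x,r)))}{\omega_kr^k}.
$$
If $n=k+m$ and $E\subset Q_o$, the mapping content of \cite{AS,DS} is
$$
\HH^{k,m}_\infty(f,E)=\inf\sum_i\HH^k_\infty(f(Q_i))(\diam Q_i)^m,
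$$
where $\{Q_i\}$ runs over coverings of $E$ by closed dyadic subcubes of $Q_o$. Allowing countable coverings by arbitrary subsets of $Q_o$ gives $\hat\HH^{k,m}_\infty(f,E)$.

As in \cite{EH}, Theorem~\ref{main} splits into two more precise statements. The second one is applied with $k=2$ and $E=Q_o$.

\begin{theorem}
\label{tree}
An $L$-Lipschitz map $f:Q_o\to X$ factors through a metric tree if and only if $\rank\md(f,x)\leq1$ almost everywhere. In that case one can take $\psi$ to be $L$-Lipschitz and $\phi$ to be $1$-Lipschitz.
\end{theorem}

\begin{theorem}
\label{content}
Let $n=k+m$ with $k\geq1$ and $m\geq0$. For a Lipschitz map $f:Q_o\to X$ and a measurable set $E\subset Q_o$ the following are equivalent:
\begin{itemize}
\item[(b')] $\rank\md(f,x)\leq k-1$ for almost every $x\in E$.
\item[(c')] $\Theta^{*k}(f,x)=0$ for almost every $x\in E$.
\item[(d')] $\Theta^{k}_*(f,x)=0$ for almost every $x\in E$.
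\item[(e')] $\HH^{k,m}_\infty(f,E)=0$.
\item[(f')] $\hat\HH^{k,m}_\infty(f,E)=0$.
\end{itemize}
\end{theorem}

The hard implication is (b)$\Rightarrow$(a). The candidate for the tree is the length space $Z$ that Wenger and Young \cite{WY} associate with $f$, and we use it too. In \cite{EH} it is shown to be a tree by the scheme of \cite{WY}. A loop in $Z$ is approximated by images of loops in the cube, and these are filled with Lipschitz discs. The rank condition is transferred to the discs, and a criterion of Wenger \cite[Proposition~3.1]{W} finishes the proof. The transfer is delicate, because a disc may lie entirely in the set where $f$ has no metric derivative; it rests on Brouwer's theorem \cite[Proposition~3.16]{EH}. For Euclidean targets, Goldstein and Haj{\l}asz \cite{GH} replaced Wenger's criterion with a topological one, but kept the approximation, the discs and the transfer of rank.

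Our argument avoids these steps. If $u$ and $v$ are Lipschitz functions on $Z$, their pull-backs to the cube have parallel gradients. So the form $u\,dv$ is closed on the cube, and it has a potential $w$. The potential satisfies a quadratic estimate at \emph{every} pair of points, and this estimate passes to $Z$ by a telescoping sum (Proposition~\ref{pot}). One choice of $u$ and $v$ then rules out circles in $Z$. The idea of recognizing a tree by forms $u\,dv$, built from distance and cut-off functions, comes from Wenger \cite{W}; see also Z\"ust \cite{Z}. What we add is the use of the potential in place of integration over loops and discs.

Two other implications also become shorter. In \cite{EH}, (a)$\Rightarrow$(b) is deduced from the theory of topological dimension; here it follows from the four-point condition. For (f')$\Rightarrow$(b') we replace the coarea formula and upper integrals with an estimate of the volume of a box. The implications (b')$\Rightarrow$(c') and (d')$\Rightarrow$(e') are proved by streamlined versions of the covering arguments in \cite{EH,HZ}. No result of \cite{EH} is assumed. We do not reprove its further theorems on dimension and on length preserving maps.

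\subsection*{Structure of the paper}
Section~\ref{prelim} lists the standard facts that we use. In Section~\ref{factor} we construct the space $Z$ and the potentials. Theorems~\ref{tree} and~\ref{content} are proved in Sections~\ref{ptree} and~\ref{pcontent}.

\subsection*{Notation}
Metrics are denoted by $d$, the length of a curve by $\ell(\gamma)$, open balls by $B(x,r)$, and the outer Lebesgue measure of $A\subset\bbbr^n$ by $|A|$. Known auxiliary results are labeled as lemmas.

\section{Preliminaries}
\label{prelim}

\subsection{Curves and trees}
\label{curves}
We need three textbook facts.
\begin{itemize}
\item[(i)] A Lipschitz curve $\gamma:[a,b]\to X$ has a speed $|\dot\gamma|(t)=\lim_{h\to0}d(\gamma(t+h),\gamma(t))/|h|$ for almost every $t$, and $\ell(\gamma)=\int_a^b|\dot\gamma|$; see \cite[Theorem~2.7.6]{BBI}.
\item[(ii)] A compact length space is geodesic; see \cite[Theorem~2.5.23]{BBI}.
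\item[(iii)] Metric trees satisfy the \emph{four-point condition}: for any points $p,q,r,s$, the two largest of the numbers
$$
d(p,q)+d(r,s),\qquad d(p,r)+d(q,s),\qquad d(p,s)+d(q,r)
$$
are equal; see \cite[Chapter~2]{C}.
\end{itemize}

\subsection{The Kirchheim--Rademacher theorem}
\label{KR}
Given a Lipschitz map $f:Q_o\to X$, fix a sequence $(p_i)$ dense in $f(Q_o)$, and call the Lipschitz functions $f_i(x)=d(p_i,f(x))$ the \emph{components} of $f$. Up to additive constants, they are the coordinates of $f$ under the Fr\'echet embedding of $f(Q_o)$ into $\ell^\infty$. The next lemma combines \cite[Theorem~2]{K} and \cite[Theorem~3.5]{AK}; see also the exposition \cite{EGH}.

\begin{lemma}[Kirchheim, Ambrosio--Kirchheim]
\label{kir}
At almost every $x\in(0,1)^n$ all $f_i$ are differentiable, and the seminorm $\md(f,x)(\xi)=\sup_i|\nabla f_i(x)\cdot\xi|$ satisfies
\begin{equation}
\label{strong}
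d(f(y),f(z))=\md(f,x)(y-z)+o(|y-x|+|z-x|)\quad\text{as }y,z\to x.
\end{equation}
\end{lemma}

We call such points \emph{regular} for $f$. At a regular point, $\md(f,x)(\xi)$ is the speed of the curve $t\mapsto f(x+t\xi)$ at $t=0$, and
\begin{equation}
\label{rank}
\rank\md(f,x)=\dim\spn\{\nabla f_1(x),\nabla f_2(x),\ldots\}.
\end{equation}

\subsection{Two Euclidean facts}
The first is immediate from the classical area formula \cite[Section~3.3]{EG}.

\begin{lemma}
\label{area}
If $G:Q_o\to\bbbr^n$ is Lipschitz, $E\subset Q_o$ is measurable and $|G(E)|=0$, then $\det DG=0$ almost everywhere in $E$.
\end{lemma}

The second is the Poincar\'e lemma for bounded vector fields.

\begin{lemma}
\label{poincare}
If $F\in L^\infty((0,1)^n,\bbbr^n)$ and $\partial_iF_j=\partial_jF_i$ as distributions for all $i,j$, then $F=\nabla W$ almost everywhere for some Lipschitz function $W:Q_o\to\bbbr$.
\end{lemma}

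\begin{proof}
The mollification of $F$ at scale $\eps$ is smooth and curl free on $(\eps,1-\eps)^n$. Hence it is the gradient of an $\|F\|_\infty$-Lipschitz function $W_\eps$ that vanishes at the center of the cube. By the Arzel\`a--Ascoli theorem, $W_\eps$ converges locally uniformly along a sequence $\eps\to0$. The limit is Lipschitz, has gradient $F$, and extends to $Q_o$.
\end{proof}

\section{Factoring Lipschitz maps}
\label{factor}

Let $f:Q_o\to X$ be $L$-Lipschitz. Following \cite{WY}, put
$$
d_f(x,y)=\inf\{\ell(f\circ\gamma):\ \gamma\text{ is a Lipschitz curve in $Q_o$ from $x$ to $y$}\}.
$$
This is a pseudometric, and $d(f(x),f(y))\leq d_f(x,y)\leq L|x-y|$. Let $(Z,d)$ be the metric space obtained by identifying points at $d_f$-distance zero, and let $\psi:Q_o\to Z$ be the quotient map. Then $\psi$ is $L$-Lipschitz, and $f=\phi\circ\psi$ for a $1$-Lipschitz map $\phi:Z\to X$.

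For every Lipschitz curve $\gamma$ in $Q_o$ and all $s<t$,
\begin{equation}
\label{basic}
d(\psi(\gamma(s)),\psi(\gamma(t)))\leq\ell(f\circ\gamma|_{[s,t]}).
\end{equation}
Thus $\ell(\psi\circ\gamma)\leq\ell(f\circ\gamma)$, which shows that $Z$ is a length space. Since $Z=\psi(Q_o)$ is compact, it is geodesic.

The following lemma is a variant of \cite[Lemma~3.2]{GH}, with the same proof.

\begin{lemma}
\label{grad}
Let $u:Z\to\bbbr$ be $1$-Lipschitz and let $U=u\circ\psi$. Then, for almost every $x$, the gradient $\nabla U(x)$ is orthogonal to the kernel of $\md(f,x)$.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathbb Q^n\setminus\{0\}$. On any segment $\gamma(t)=a+t\xi$ in $Q_o$, \eqref{basic} and fact (i) show that $|U(\gamma(t))-U(\gamma(s))|$ is at most the integral over $[s,t]$ of the speed of $f\circ\gamma$. So $|(U\circ\gamma)'|$ is at most that speed for almost every $t$. Consequently, the measurable set of regular points $x$ at which $\nabla U(x)$ exists and
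\begin{equation}
\label{dom}
|\nabla U(x)\cdot\xi|\leq\md(f,x)(\xi)
\end{equation}
fails meets every line parallel to $\xi$ in a set of length zero. By Fubini's theorem it is a null set. Hence, for almost every $x$, \eqref{dom} holds for all rational $\xi$, and by continuity for all $\xi\in\bbbr^n$.
\end{proof}

We come to the main step. Informally, it says that $dw=u\,dv$ on $Z$.

\begin{proposition}
\label{pot}
Suppose that $\rank\md(f,x)\leq1$ almost everywhere. For any $1$-Lipschitz functions $u,v:Z\to\bbbr$ there is a function $w:Z\to\bbbr$ such that
\begin{equation}
\label{key}
\big|w(q)-w(p)-u(p)\big(v(q)-v(p)\big)\big|\leq d(p,q)^2
\quad\text{for all }p,q\in Z.
\end{equation}
\end{proposition}

\begin{proof}
The functions $U=u\circ\psi$ and $V=v\circ\psi$ are $L$-Lipschitz. By Lemma~\ref{grad}, at almost every $x$ both gradients lie in the space $(\ker\md(f,x))^\perp$, whose dimension is at most one. Therefore, as distributions on $(0,1)^n$,
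$$
\partial_i(U\partial_jV)-\partial_j(U\partial_iV)=\partial_iU\,\partial_jV-\partial_jU\,\partial_iV=0.
$$
(The first equality is the product rule if $V$ is smooth, and it follows in general by mollifying $V$.) Lemma~\ref{poincare} gives a Lipschitz function $W$ on $Q_o$ with $\nabla W=U\nabla V$ almost everywhere. Set
$$
R(x,y)=W(y)-W(x)-U(x)\big(V(y)-V(x)\big).
$$
The Lipschitz function $R(x,\cdot)$ vanishes at $x$. Its gradient $(U-U(x))\nabla V$ is bounded by $L^2r$ almost everywhere in the convex set $Q_o\cap\bar B(x,r)$. Hence
\begin{equation}
\label{eucl}
|R(x,y)|\leq L^2|x-y|^2\quad\text{for all }x,y\in Q_o.
\end{equation}

This estimate improves itself. Let $\gamma:[0,1]\to Q_o$ be a Lipschitz curve from $x$ to $y$, and let $x_i=\gamma(i/N)$. Then
$$
R(x,y)=\sum_{i=0}^{N-1}R(x_i,x_{i+1})+\sum_{i=0}^{N-1}\big(U(x_i)-U(x)\big)\big(V(x_{i+1})-V(x_i)\big).
$$
By \eqref{eucl}, the first sum is $O(1/N)$. By \eqref{basic},
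$$
|U(x_i)-U(x)|\leq\ell(f\circ\gamma)
\quad\text{and}\quad
\sum_{i=0}^{N-1}|V(x_{i+1})-V(x_i)|\leq\ell(f\circ\gamma).
$$
Letting $N\to\infty$ and then taking the infimum over $\gamma$, we get $|R(x,y)|\leq d_f(x,y)^2$. In particular, $W(x)=W(y)$ whenever $\psi(x)=\psi(y)$. So $W=w\circ\psi$ for some function $w$ on $Z$, and the last inequality is \eqref{key}.
\end{proof}

\section{Proof of Theorem~\ref{tree}}
\label{ptree}

\begin{proof}[The rank condition is sufficient]
Assume that $\rank\md(f,x)\leq1$ almost everywhere. In Section~\ref{factor} we factored $f$ through the geodesic space $Z$, with the required Lipschitz constants. It remains to show that $Z$ contains no circle.

Suppose that $S\subset Z$ is homeomorphic to $\bbbs^1$. Choose distinct points $p,q\in S$ and a unit speed geodesic $c:[0,D]\to Z$ from $p$ to $q$. The two arcs of $S$ joining $p$ to $q$ meet only at their endpoints, so one of them, call it $K$, misses the midpoint $z=c(D/2)$. Let $2\eps=\dist(z,K)>0$, and let $w$ be given by Proposition~\ref{pot} for
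$$
u=\max\{\eps-d(z,\cdot),0\},\qquad v=d(p,\cdot).
$$
Since $v(c(t))=t$, inequality \eqref{key} gives $(w\circ c)'=u\circ c$. This function is continuous, nonnegative, and positive at $D/2$. Thus $w(q)>w(p)$.

On the other hand, if $a\in K$, then $u=0$ in $B(a,\eps)$. So \eqref{key} shows that $w$ has derivative zero along every geodesic contained in this ball. Every point of the ball is joined to $a$ by such a geodesic, so $w$ is constant in $B(a,\eps)$. Since $K$ is connected, $w$ is constant on $K$. Thus $w(q)=w(p)$, a contradiction.
\end{proof}

\begin{proof}[The rank condition is necessary]
Now let $f=\phi\circ\psi$ be any Lipschitz factorization through a metric tree. At points regular for both $f$ and $\psi$ we have $\md(f,x)\leq\lip(\phi)\md(\psi,x)$, so it is enough to bound the rank of $\md(\psi,x)$. Let $\psi_i=d(p_i,\psi(\cdot))$ be the components of $\psi$, and let $x$ be regular for $\psi$. By \eqref{rank}, it suffices to prove that $\nabla\psi_i(x)=\pm\nabla\psi_j(x)$ for all $i,j$.

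The triangle inequality gives $\psi_i+\psi_j\geq d(p_i,p_j)$ on $Q_o$. If equality holds at $x$, then $x$ is an interior minimum of $\psi_i+\psi_j$, and $\nabla\psi_i(x)=-\nabla\psi_j(x)$. Otherwise, for all $y$ near $x$, the first of the numbers
$$
d(p_i,p_j)+d(\psi(x),\psi(y)),\qquad\psi_i(x)+\psi_j(y),\qquad\psi_i(y)+\psi_j(x)
$$
is smaller than the other two. By the four-point condition those two are equal. So $\psi_i-\psi_j$ is constant near $x$, and $\nabla\psi_i(x)=\nabla\psi_j(x)$.
\end{proof}

\section{Proof of Theorem~\ref{content}}
\label{pcontent}

The implications (c')$\Rightarrow$(d') and (e')$\Rightarrow$(f') hold by definition, so three remain. Let $L=\lip(f)$. The letter $C$ denotes constants that depend only on $n$, $k$ and $L$.

\begin{proof}[Implication (b')$\Rightarrow$(c')]
Let $x$ be a regular point with $\rank\md(f,x)\leq k-1$. Let $P$ be the orthogonal projection onto a $(k-1)$-dimensional subspace containing $(\ker\md(f,x))^\perp$. Then $\md(f,x)(\xi)=\md(f,x)(P\xi)\leq L|P\xi|$. Given $\eps\in(0,1)$, it follows from \eqref{strong} that for all small $r$,
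$$
d(f(y),f(z))\leq L|Py-Pz|+\eps r\quad\text{for }y,z\in B(x,r).
$$
Cover $P(B(x,r))$ by at most $C\eps^{1-k}$ sets of diameter at most $\eps r$. Their preimages under $P$ cut $B(x,r)$ into pieces whose images under $f$ have diameter at most $(L+1)\eps r$. Hence $\HH^k_\infty(f(B(x,r)))\leq C\eps r^k$, and so $\Theta^{*k}(f,x)=0$.
\end{proof}

\begin{proof}[Implication (d')$\Rightarrow$(e')]
Fix $\eps>0$, and call a dyadic cube $Q\subset Q_o$ \emph{good} if $\HH^k_\infty(f(Q))\leq\eps(\diam Q)^k$. Every point $x$ with $\Theta^k_*(f,x)=0$ lies in a good cube. Indeed, choose $r$ with $B(x,r)\subset Q_o$ and $\HH^k_\infty(f(B(x,r)))\leq\eps(r/2)^k$, and take a dyadic cube $Q\ni x$ with $r/2\leq\diam Q<r$.

The maximal good cubes $Q_i$ therefore cover $E$ up to a null set. Their interiors are disjoint, so
$$
\sum_i\HH^k_\infty(f(Q_i))(\diam Q_i)^m\leq\eps\sum_i(\diam Q_i)^n\leq n^{n/2}\eps.
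$$
Cover the remaining null set by dyadic cubes $Q_j'\subset Q_o$ with $\sum_j(\diam Q_j')^n<\eps$. Since $\HH^k_\infty(f(Q_j'))\leq C(\diam Q_j')^k$, these cubes contribute at most $C\eps$. Thus $\HH^{k,m}_\infty(f,E)\leq C\eps$ for every $\eps>0$.
\end{proof}

\begin{proof}[Implication (f')$\Rightarrow$(b')]
Choose any $k$ components of $f$ and any $m$ coordinates of $\bbbr^n$, and form the Lipschitz map
$$
G(x)=\big(f_{i_1}(x),\ldots,f_{i_k}(x),x_{j_1},\ldots,x_{j_m}\big)\in\bbbr^n.
$$
(Completing $f$ by coordinate functions is a device familiar from \cite{AS,DS2,HZ}.) If $A\subset Q_o$ and $B\subset X$, then $G(A\cap f^{-1}(B))$ lies in a box with $k$ sides of length $\diam B$ and $m$ sides of length $\diam A$. Letting $B$ run through a covering of $f(A)$ and taking the infimum over coverings, we obtain
$$
|G(A)|\leq2^k\omega_k^{-1}\,\HH^k_\infty(f(A))(\diam A)^m.
$$
Letting $A$ run through a covering of $E$ gives, in the same way,
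$$
|G(E)|\leq2^k\omega_k^{-1}\,\hat\HH^{k,m}_\infty(f,E)=0.
$$
There are only countably many maps $G$. By Lemma~\ref{area}, almost every $x\in E$ is a regular point at which $\det DG(x)=0$ for all of them.

Suppose that $\rank\md(f,x)\geq k$ at such a point. By \eqref{rank}, some $k$ of the gradients $\nabla f_i(x)$ are linearly independent, and $m$ standard basis vectors complete them to a basis of $\bbbr^n$. The corresponding map $G$ has $\det DG(x)\neq0$, a contradiction.
\end{proof}

This proves Theorem~\ref{content} and, together with Theorem~\ref{tree}, Theorem~\ref{main}.

\end{document}
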